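# Rees's degree formula for graded families of ideals, and its converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rees wrote the degree function of an $\mathfrak m$-primary ideal as a finite combination of valuations, and Cutkosky and Montaño identified the coefficients with intersection numbers. We extend the formula to real divisorial filtrations of any Noetherian local ring of dimension at least two. The normalized Rees coefficients converge to partial derivatives of the multiplicity, which answers a question of Cutkosky and Montaño for these filtrations. Conversely, any finite set of positive coefficients comes from exactly one divisorial filtration. For an arbitrary graded family, the degree function is an integral of semivaluations plus a correction supported in codimension one.

## 1. Introduction

Throughout, $(R,\mathfrak m,k)$ is a Noetherian local ring of dimension $d\ge2$. Let $\operatorname{Div}(R)$ be its set of *$\mathfrak m$-valuations*. These are the valuations of the $d$-dimensional domains $R/P$ that are centered at $\mathfrak m$, have value group $\mathbb Z$, and have residue transcendence degree $d-1$. A *parameter* is an element $x$ with $\dim R/xR=d-1$.

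### Known results

For an $\mathfrak m$-primary ideal $I$ and a parameter $x$, put $d_I(x)=e(I;R/xR)-e(I;(0:x))$, with both multiplicities taken in dimension $d-1$. Rees [R1, R2] proved that
$$d_I(x)=\sum_{v\in \operatorname{Div}(R)}d_v(I)\,v(x) \tag{1.1}$$
for unique integers $d_v(I)\ge0$, almost all zero. The main theorem of Cutkosky and Montaño [CM1, Theorem B and Corollary C] proves this by intersection theory. For an analytically unramified domain it gives $d_v(I)=((I\mathcal O_Y)^{d-1}\cdot Z)$, where $Z$ is the center of $v$ on the normalized blowup $Y$ of $I$.

A *graded family* $\mathcal I=\{I_n\}_{n\ge1}$ consists of $\mathfrak m$-primary ideals with $I_mI_n\subset I_{m+n}$. Put
$$e(\mathcal I)=\lim \frac{e(I_n)}{n^d},\qquad d_{\mathcal I}(x)=\lim\frac{d_{I_n}(x)}{n^{d-1}},\qquad v(\mathcal I)=\lim\frac{v(I_n)}n .$$
These limits exist [C4]. For distinct $v_1,\dots,v_r\in\operatorname{Div}(R)$, with $r\ge 1$, and for $a\in\mathbb R_{>0}^r$, let
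$$I(a)=\{x\in R: v_i(x)\ge a_i\text{ for all }i\}.$$
The family $\mathcal I_a=\{I(na)\}$ is a *divisorial filtration*. Its Rees algebra need not be Noetherian.

The best extension of (1.1) that I know is in the sequel [CM2], for excellent normal rings. There the authors show that the limit in $n$ need not commute with the sum in (1.1), and they ask when $\lim d_v(I_n)/n^{d-1}$ exists (Question 1.3). They prove two positive results.

* The limit exists if $d=2$ and $\mathcal I=\mathcal I_a$ with $a$ rational (Theorem D).
* In that case the analogue of (1.1) holds, provided that $R/xR$ is reduced and the $I_n$ have only finitely many Rees valuations altogether (Corollary E). They show that this finiteness can fail.

### New results

We remove all these restrictions. Let $P$ run over the primes of $\hat R$ with $\dim \hat R/P=d$. Let $S_P$ be the normalization of $\hat R/P$, and put $S=\prod S_P$. Let $\mathfrak c=\prod\mathfrak c_P$ be the conductor of $S$ into the image of $\hat R$. Each $\mathfrak c_P$ is nonzero. If $R$ is excellent and normal, then $\mathfrak c=S=\hat R$.

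**Theorem A.** *Let $R$ be any Noetherian local ring of dimension $d\geq 2$. The function $E(a)=e(\mathcal I_a)$ is convex and $C^1$ on $\mathbb R^r_{>0}$. Fix $a$, and put $I_n=I(na)$ and $c_i=\frac1d\frac{\partial E}{\partial a_i}(a)$.*

1. *The limit $d_v(\mathcal I_a):=\lim d_v(I_n)/n^{d-1}$ exists for every $v\in\operatorname{Div}(R)$. It equals $c_i$ for $v=v_i$ and is zero otherwise. Moreover,*
$$\sum_{v\notin\{v_1,\dots,v_r\}}d_v(I_n)\,v(\mathfrak m)=o(n^{d-1}).$$

2. *There are numbers $\delta_{\mathfrak p}\ge0$, indexed by the finitely many height one primes $\mathfrak p\supset\mathfrak c$ of $S$, such that for every parameter $x$*
$$d_{\mathcal I_a}(x)=\sum_i c_iv_i(x)+\sum_{\mathfrak p\supset\mathfrak c}\delta_{\mathfrak p}\operatorname{ord}_{\mathfrak p}(x).$$

3. *If $\hat R$ is normal, then for every $0\ne x\in\mathfrak m$*
$$\lim_{n\to\infty}\frac{e(I_n;R/xR)}{n^{d-1}}=\lim_{n\to\infty}\frac{\ell(R/(I_n+xR))}{n^{d-1}/(d-1)!}=\sum_ic_iv_i(x).$$

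**Theorem B (converse).** *For any such $R$, the map $\mathcal I\mapsto(d_v(\mathcal I))_v$ is a bijection from the set of divisorial filtrations onto the set of nonzero finitely supported functions $\operatorname{Div}(R)\to\mathbb R_{\ge0}$.*

Thus in an excellent normal local ring, every finite positive real combination of $\mathfrak m$-valuations is the degree function of exactly one divisorial filtration.

For arbitrary families it is enough to treat complete normal domains, because (2.1) below transfers the formula to any $R$. Let $V$ be the space of *semivaluations* $v:R\to[0,\infty]$ with $v(\mathfrak m)=1$. Thus
$$v(xy)=v(x)+v(y),\quad v(x+y)\ge\min(v(x),v(y)),\quad v(1)=0,\quad v(0)=\infty.$$
The space $V$ is compact and Hausdorff for pointwise convergence. For a nonzero ideal $J$, put $d_I(J)=\sum_v d_v(I)v(J)$. For $J=xR$ this is $d_I(x)$.

**Theorem C.** *Let $R$ be a complete normal local domain and $\mathcal I$ any graded family.*

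1. *The limit $d_{\mathcal I}(J)=\lim d_{I_n}(J)/n^{d-1}$ exists for every ideal $J\neq0$. There are a unique finite positive Radon measure $\mu_{\mathcal I}$ on $V$ and unique numbers $\delta_{\mathfrak p}(\mathcal I)\ge0$ such that, for all $J\ne0$,*
$$d_{\mathcal I}(J)=\int_V v(J)\,d\mu_{\mathcal I}(v)+\sum_{\operatorname{ht}\mathfrak p=1}\delta_{\mathfrak p}(\mathcal I)\operatorname{ord}_{\mathfrak p}(J).$$

2. *The values of $d_{\mathcal I}$ on elements determine these data, because*
$$d_{\mathcal I}(J)=\inf\{d_{\mathcal I}(x)/q:\ q\ge1,\ 0\ne x\in J^q\}.$$

3. *Two graded families have $\mu_{\mathcal I}=\mu_{\mathcal J}$ if and only if $v(\mathcal I)=v(\mathcal J)$ for all $v\in\operatorname{Div}(R)$.*

Section 6 shows that the correction terms in Theorems A and C can be nonzero, that $\mu_{\mathcal I}$ can be nonzero and have no atoms, and that the limits in A(1) need not exist for general filtrations.

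### Related work

For the origin of $\mathbb C^d$, Boucksom, Favre and Jonsson [BFJ1] constructed Monge–Ampère measures on $V$ and wrote generalized Lelong numbers as averages of valuations. Our measure is modeled on theirs.

Section 4 follows the strategy of [BFJ2], which derives differentiability of volumes from a Siu-type inequality. The convergence of the coefficients is a local analogue of the description of restricted volumes by moving intersection numbers [ELMNP].

Theorem B is a Minkowski problem, and we use the classical variational method. See [Sch] for the convex-geometric counterpart of its monomial case, and [BFJ3, BJ] for projective analogues. Theorem C(3) is in the spirit of Rees and Sharp [RS].

The envelope conjecture for projective varieties over an algebraically closed field was recently proved [FHX]. We do not use it, nor resolution of singularities, and our rings need not contain a field.

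## 2. Quoted results

Put $w_P=\ell(\hat R_P)\,[k_P:k]$, where $k_P$ is the residue field of $S_P$. Then $\operatorname{Div}(R)=\bigsqcup_P\operatorname{Div}(S_P)$ by [C4, §1.2], and
$$e(I)=\sum_P w_Pe(IS_P),\qquad d_I(x)=\sum_Pw_Pd_{IS_P}(x),\qquad d_v(I)=w_Pd_v(IS_P), \tag{2.1}$$
the last for $v\in\operatorname{Div}(S_P)$. Indeed, multiplicities and degree functions extend additively to finite $\hat R$-modules and vanish on modules of dimension less than $d$. See [R2, Lemma 9.11] and [CM1, §4.3].

**Until the end of Section 4, $R$ is a complete normal local domain.** For an ideal $J$, let $\varphi_J:V\to[0,\infty]$ be the continuous function $v\mapsto v(J)$. For $v\in \operatorname{Div}(R)$, put $\bar v=v/v(\mathfrak m)\in V$.

**(F1) Mixed multiplicities** [CM1, Theorem E]. If the $\mathfrak m$-primary ideals $I_1,\dots,I_d$ become invertible on a normal projective birational model $Y$, then
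$$e(I_1,\dots,I_d)=-(I_1\mathcal O_Y\cdots I_d\mathcal O_Y)=\sum_Z(I_1\mathcal O_Y\cdots I_{d-1}\mathcal O_Y\cdot Z)\operatorname{ord}_Z(I_d).$$
Here $Z$ runs over the prime divisors above $\mathfrak m$. In particular, the projection formula gives $e(I^{[d-1]},J)=d_I(J)$.

The coefficients are nonnegative because the sheaves are globally generated. Hence mixed multiplicities are *monotone* in each argument: if $\varphi_J\le t\varphi_{J'}$, then $e(\dots,J)\le t\,e(\dots,J')$.

**(F2) Volume equals multiplicity** [C2, Theorem 1.1]. In a reduced complete local ring $A$ of dimension $s\geq 1$, every graded family satisfies $e(\mathcal I)=\lim s!\,\ell(A/I_n)/n^s$.

**(F3) Saturation and Minkowski** ([BLQ], [C3, Theorem 10.3]; see [C4, §§1.3–1.4] for graded families). In a complete local domain, $e(\mathcal I)$ depends only on the values $v(\mathcal I)$ at $\mathfrak m$-valuations.

The numbers $e_i=\lim e(I_n^{[d-i]},J_n^{[i]})/n^d$ satisfy $e_i^2\le e_{i-1}e_{i+1}$ and $e_1^d\le e_0^{d-1}e_d$. If $d\ge 2$, $e_0,e_d>0$ and $e(\{I_nJ_n\})^{1/d}=e_0^{1/d}+e_d^{1/d}$, then $e_d^{1/d}v(\mathcal I)=e_0^{1/d}v(\mathcal J)$ for every $\mathfrak m$-valuation $v$.

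**(F4) Izumi's theorem** [R3]. For each $v\in\operatorname{Div}(R)$ there is a constant $C$ with $v\le Cw$ on $R$ for all $w\in V$. The usual statement compares two $\mathfrak m$-valuations. This form follows by comparing $v$ with the Rees valuations of $\mathfrak m$.

**(F5) Reduced principal divisors** (Artin; see [St, Tag 0BWZ]). Every nonzero radical ideal of a catenary normal Noetherian local domain contains an element $x\neq0$ such that the quotient by $x$ is reduced.

**(F6) Fujita approximation** [C1, Theorem 7.2]. Let $Z$ be an integral projective $k$-scheme of dimension $d-1$, and let $\bigoplus G_q$ be a graded subalgebra of the section ring of a line bundle on $Z$. For a finite-dimensional space $W$ of sections of the same degree, put $\deg W=\lim_j (d-1)!\dim_k(W^j)/j^{d-1}$. Then
$$\sup_q\frac{\deg G_q}{q^{d-1}}\ \ge\ \limsup_q\frac{(d-1)!\dim_kG_q}{q^{d-1}}.$$

We also use the following elementary fact.

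**Lemma 2.1.** *Given an ideal $J\ne0$ and finitely many $v\in\operatorname{Div}(R)$, there are $q\ge1$ and $x\in J^q$ with $v(x)=qv(J)$ for all these $v$.*

*Proof.* Each $\bigoplus_q\{x\in J^q:v(x)>qv(J)\}$ is a homogeneous prime of $\bigoplus_q J^q$ that does not contain the irrelevant ideal. Apply homogeneous prime avoidance. ∎

## 3. Proof of Theorem C

### The measure

For an $\mathfrak m$-primary ideal $I$, let $\mu_I=\sum_v d_v(I)v(\mathfrak m)[\bar v]$, where $[\bar v]$ is the Dirac mass. Then $d_I(J)=\int\varphi_J\,d\mu_I$. Applying (F1) to $J+\mathfrak m^l$ for large $l$ gives
$$\varphi_I\le t\varphi_{I'}\ \Longrightarrow\ d_I(J)\le t^{d-1}d_{I'}(J)\qquad(J\neq0). \tag{3.1}$$

Fix an integer $C$ with $\mathfrak m^C\subset I_1$. Since $I_n\supset I_m^{\lfloor n/m\rfloor}\mathfrak m^{Cm}$ and $\varphi_{I_m}\ge1$, we have
$$\varphi_{I_n}\le(n/m+Cm)\,\varphi_{I_m}. \tag{3.2}$$
By (3.1), the limit $d_{\mathcal I}(J)$ therefore exists and equals $\inf_n d_{I_n}(J)/n^{d-1}$.

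Call $(\varphi_{\mathfrak a}-\varphi_{\mathfrak b})/q$, with $\mathfrak a,\mathfrak b$ both $\mathfrak m$-primary and $q\geq1$ an integer, a *model function*. Model functions form a $\mathbb Q$-vector space containing $1$. This space is closed under minima, since $\min(\varphi_{\mathfrak a},\varphi_{\mathfrak b})=\varphi_{\mathfrak a+\mathfrak b}$. It separates points, since it contains $v\mapsto\min(v(x),l)$. By Stone–Weierstrass it is dense in $C(V)$.

The positive measures $\mu_n=\mu_{I_n}/n^{d-1}$ have bounded mass, and their integrals against each model function converge. So they converge weakly to a Radon measure $\mu=\mu_{\mathcal I}$.

### No loss of mass in codimension two

The function $\varphi_J$ is unbounded in general, so weak convergence does not control its integral. The next estimate does so when $\operatorname{ht}J\ge2$.

**Lemma 3.1.** *Let $J$ be a proper ideal of height at least $2$. There is a constant $C_J$ such that, for all integers $N,T\ge1$ and all $\mathfrak m$-primary $I\supset\mathfrak m^N$,*
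$$\int(\varphi_J-T)_+\,d\mu_I\le C_JN^{d-1}/T .$$

*Proof.* Let $H$ be $\mathfrak m$-primary, put $K=H+I$, and write $\langle A,B\rangle=e(A,B,I^{[d-2]})$. Choose a normal model on which $H,I,K$ define Cartier divisors $D_H,D_I,D_K$.

The ideal sheaves of the effective divisors $D_H-D_K$ and $D_I-D_K$ sum to the unit ideal. So these divisors are disjoint, and any intersection product containing both vanishes. By (F1),
$$\int(\varphi_H-\varphi_I)_+\,d\mu_I=\langle H,I\rangle-\langle K,I\rangle=\langle H,K\rangle-\langle K,K\rangle\le\langle H,H\rangle .$$
Apply this to the pair $(H^N,I^T)$ and use $\varphi_I\le N$ on both sides. We obtain
$$T^{d-1}N\int(\varphi_H-T)_+\,d\mu_I\le T^{d-2}N^d\,e(H,H,\mathfrak m^{[d-2]}). \tag{3.3}$$

Choose a system of parameters $x_1,\dots,x_d$ with $x_1,x_2\in J$, and let $Q$ be the ideal it generates. Take $H=J+\mathfrak m^l$ and $Q_i=(x_i)+Q^l$.

For any valuation $w$ nonnegative on $R$, an index $i$ minimizing $w(x_i)$ has $w(Q_i)=w(x_i)$. By the valuative criterion, $(x_1,\dots,x_d)$ is a joint reduction of $(Q_1,\dots,Q_d)$. Monotonicity and Rees's theorem on joint reductions [HS, Theorem 17.4.9] give
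$$e(H,H,\mathfrak m^{[d-2]})\le e(Q_1,\dots,Q_d)=e(Q).$$
Let $l\to\infty$ in (3.3), and take $C_J=e(Q)$. ∎

### Part (1)

Since $\min(\varphi_J,T)$ is continuous and bounded, weak convergence and monotone convergence give
$$\beta(J):=d_{\mathcal I}(J)-\int\varphi_J\,d\mu=\lim_{T\to\infty}\lim_{n\to\infty}\int(\varphi_J-T)_+\,d\mu_n\ \ge0 . \tag{3.4}$$
The first expression shows that $\beta(JJ')=\beta(J)+\beta(J')$. The second shows that $\beta(J)\ge\beta(J')$ when $J\subset J'$. Lemma 3.1, with $N=Cn$, shows that $\beta(J)=0$ when $J$ lies in no height one prime.

Given $J\neq 0$, let $J'=\prod\mathfrak p^{\operatorname{ord}_{\mathfrak p}(J)}$, the product being over height one primes. The ideals $J$ and $J'$ agree after localizing at any such prime. So $K=(J':J)$ lies in none of them, and
$$\beta(J)=\beta(KJ)\ge\beta(J').$$
The reverse inequality follows in the same way. Hence $\beta(J)=\sum\beta(\mathfrak p)\operatorname{ord}_{\mathfrak p}(J)$, which is the formula with $\delta_{\mathfrak p}=\beta(\mathfrak p)$.

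For uniqueness, the formula for $\mathfrak m$-primary $J$ determines $\mu$, by density of model functions. The case $J=\mathfrak p$ then determines $\delta_{\mathfrak p}$.

### Part (2)

If $0\ne x\in J^q$, then $d_{\mathcal I}(x)\ge q\,d_{\mathcal I}(J)$. Conversely, fix $n$ and apply Lemma 2.1 to the Rees valuations of $I_n$. The resulting $x\in J^q$ satisfies
$$\frac{d_{\mathcal I}(x)}{q}\le \frac{d_{I_n}(x)}{qn^{d-1}}=\frac{d_{I_n}(J)}{n^{d-1}}.$$
Let $n\to\infty$.

### Part (3)

Suppose that $v(\mathcal I)=v(\mathcal J)$ for all $v\in\operatorname{Div}(R)$, and let $H$ be $\mathfrak m$-primary. By (F3), the families $\{I_nH^{tn}\}$ and $\{J_nH^{tn}\}$ have equal multiplicities for each integer $t\ge0$. These multiplicities are polynomials in $t$. Their linear coefficients give $d_{\mathcal I}(H)=d_{\mathcal J}(H)$. Hence $\mu_{\mathcal I}=\mu_{\mathcal J}$.

Conversely, suppose that the measures agree. By (3.2) and monotonicity, the numbers $e_i$ of (F3) satisfy
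$$e_1=\inf_m \frac{d_{\mathcal I}(J_m)}m=\inf_m\frac{d_{\mathcal J}(J_m)}m=e_d .$$
By symmetry we may assume $e_0\le e_d$.

If $e_d=0$, then all $v(\mathcal I)$ and $v(\mathcal J)$ vanish. Indeed, by (F4) and (F1), a family with a positive value at some $\mathfrak m$-valuation has positive multiplicity.

If $e_d>0$, then $e_1^d\le e_0^{d-1}e_d$ forces $e_0=e_1=e_d$. Log-convexity makes the sequence $(e_i)$ nondecreasing, hence constant. Therefore $e(\{I_nJ_n\})=2^de_0$, and the equality case of (F3) finishes the proof. ∎

**Remark.** Part (1) has a multilinear form, corresponding to [CM1, Theorem B]. For $d-1$ graded families, polarization writes the mixed coefficients in (F1) as fixed linear combinations of the coefficients of product families. The same combinations of the measures and of the $\delta_{\mathfrak p}$ give the mixed formula. They are nonnegative, by weak convergence and (3.4).

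## 4. Divisorial filtrations of complete normal domains

Fix $v_1,\dots,v_r$ and put $L(b)=\ell(R/I(b))$. By (F2), $E(a)=\lim d!\,L(na)/n^d$. Since $L$ is nondecreasing, $E$ is homogeneous of degree $d$, and
$$b_n/n\to b\in\mathbb R^r_{>0}\ \Longrightarrow\ d!\,L(b_n)/n^d\to E(b). \tag{4.1}$$

The inclusion $I(na)I(nb)\subset I(n(a+b))$ and the Minkowski inequality for ideals [RS] show that $E^{1/d}$ is subadditive. Hence $E$ is convex.

By (F4), for each $a$ there is $\gamma>0$ with
$$\varphi_{I(na)}\ge\gamma n\quad\text{for all }n. \tag{4.2}$$
In particular $E(a)>0$.

### Differentiability

We first prove a local substitute for Siu's inequality.

**Lemma 4.1.** *Let $H,B$ be $\mathfrak m$-primary with $\varphi_B\le\theta\varphi_H$, where $0<\theta<1$. Put*
$$F_n=\{y\in R: v(y)\ge n(v(H)-v(B))\text{ for all }v\in V\}.$$
*Then*
$$\liminf_n \frac{d!\,\ell(R/F_n)}{n^d}\le e(H)-d(1-\theta)^{d-1}d_H(B).$$

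*Proof.* Choose $x\in B^q$ with $v(x)=qv(B)$ for all Rees valuations $v$ of $H$. Then $d_H(x)=q\,d_H(B)$.

Put $A_n=\overline{H^{qn}}$. Membership in the integral closure of a power of $H$ can be tested on the Rees valuations of $H$. Therefore $yx^n\in A_n$ implies $yB^{qn}\subset A_n$, which gives $(A_n:x^n)\subset F_{qn}$. The same test gives
$$(A_n:x^j)\subset\overline{H^{s_n}}\quad\text{for }0\le j<n,\qquad s_n=\lfloor(1-\theta)qn\rfloor .$$

For any ideal $A$ of finite colength, $\ell(R/A)=\ell(R/(A:x))+\ell(R/(A+xR))$. Applying this $n$ times yields
$$\ell(R/F_{qn})\le\ell(R/A_n)-n\,\ell\big(R/(\overline{H^{s_n}}+xR)\big).$$

Since $R$ is analytically unramified, there is $c$ with $\overline{H^s}\subset H^{s-c}$ for all $s\geq c$ [HS, Theorem 9.1.2]. So the right side equals
$$\frac{e(H)(qn)^d}{d!}-n\,\frac{q\,d_H(B)\,s_n^{d-1}}{(d-1)!}+o(n^d).$$
Divide by $(qn)^d/d!$. ∎

**Proposition 4.2.** *The function $E$ is $C^1$. With $c_i=\frac1d\partial_iE(a)$, we have*
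$$\mu_{\mathcal I_a}=\sum_i c_i\,v_i(\mathfrak m)\,[\bar v_i].$$

*Proof.* Write $\mu=\mu_{\mathcal I_a}$. For $g\in C(V)$, define $\hat g\in\mathbb R^r$ by $\hat g_i=v_i(\mathfrak m)g(\bar v_i)$. The map $g\mapsto\hat g$ is linear and surjective.

Since $E$ is convex, its one-sided directional derivative $E'(a;\cdot)$ is finite, continuous and sublinear. We claim that
$$E'(a;\hat g)\le d\int g\,d\mu. \tag{4.3}$$
By density and homogeneity, we may assume $g=\varphi_{\mathfrak a}-\varphi_{\mathfrak b}$ with $\mathfrak a,\mathfrak b$ both $\mathfrak m$-primary.

Let $N$ be a large integer. For $m\ge1$, apply Lemma 4.1 to
$$H=I(ma)^N\mathfrak a^m,\qquad B=\mathfrak b^m.$$
By (4.2) we can take $\theta=(\max\varphi_{\mathfrak b})/(\gamma N)$, which does not depend on $m$. Since $v_i(H)-v_i(B)\ge m(Na_i+\hat g_i)$, we have $F_n\subset I(nm(Na+\hat g))$. Hence
$$m^dE(Na+\hat g)\le e(H)-d(1-\theta)^{d-1}d_H(B).$$

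By (3.1),
$$d_H(B)\ge mN^{d-1}d_{I(ma)}(\mathfrak b)\ge m^dN^{d-1}\int\varphi_{\mathfrak b}\,d\mu.$$
Expanding $e(H)$ in mixed multiplicities gives
$$\lim_{m\to\infty}\frac{e(H)}{m^d}=N^dE(a)+dN^{d-1}\int\varphi_{\mathfrak a}\,d\mu+O(N^{d-2}).$$
Combine these three relations, let $m\to\infty$, and divide by $N^d$:
$$E(a+\hat g/N)\le E(a)+\frac dN\int g\,d\mu+O(N^{-2}).$$
This proves (4.3).

Sublinearity gives $E'(a;\hat g)+E'(a;-\hat g)\ge0$. Applying (4.3) to both $g$ and $-g$ therefore shows that (4.3) is an equality. So $E'(a;\cdot)$ is linear for every $a$. A convex function on an open set with this property is $C^1$. The equality now reads $\int g\,d\mu=\sum c_i\hat g_i$ for all $g\in C(V)$, which identifies $\mu$. ∎

### The degree formula

**Proposition 4.3.** *For $0\ne x\in\mathfrak m$,*
$$\lim_n\frac{(d-1)!\,\ell(R/(I(na)+xR))}{n^{d-1}}=\sum_ic_iv_i(x)=d_{\mathcal I_a}(x).$$

*Proof.* Put $u=(v_i(x))_i$ and $\lambda(b)=\ell(R/(I(b)+xR))$. Since $(I(b):x)=I(b-u)$, we have $\lambda(b)=L(b)-L(b-u)$. Also $\lambda$ is nondecreasing. For small $t>0$ and $j=\lfloor tn\rfloor$, telescoping gives
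$$L(na)-L(na-ju)\le j\,\lambda(na)\le L(na+ju)-L(na).$$
By (4.1), all limit points of $d!\,\lambda(na)/n^{d-1}$ lie between
$$\frac{E(a)-E(a-tu)}t\quad\text{and}\quad\frac{E(a+tu)-E(a)}t.$$
Letting $t\to0$ and using Proposition 4.2 proves the first equality.

By Theorem C and Proposition 4.2,
$$d_{\mathcal I_a}(x)=\sum_i c_iv_i(x)+\sum_{\mathfrak p}\delta_{\mathfrak p}\operatorname{ord}_{\mathfrak p}(x),\qquad\delta_{\mathfrak p}\ge0 .$$
Given a height one prime $\mathfrak p$, use (F5) to choose $0\neq y\in\mathfrak p$ with $R/yR$ reduced. Then (F2) for $R/yR$, together with the first equality, gives $d_{\mathcal I_a}(y)=\sum c_iv_i(y)$. This forces $\delta_{\mathfrak p}=0$. As $\mathfrak p$ was arbitrary, the second equality holds for every $x$. ∎

### Convergence of the coefficients

Weak convergence of measures does not imply convergence of their atoms, so a further argument is needed. We give it for a slightly larger class of families, which Section 5 requires.

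**Proposition 4.4.** *Let $\mathfrak c\neq0$ be an ideal, and let $\mathcal I$ be a graded family with*
$$\mathfrak c\cap I(na)\subset I_n\subset I(na)\quad\text{for all }n.$$

1. *We have $e(\mathcal I)=E(a)$ and $\mu_{\mathcal I}=\mu_{\mathcal I_a}$.*
2. *If $\mathfrak p\not\supset\mathfrak c$, then $\delta_{\mathfrak p}(\mathcal I)=0$.*
3. *We have $d_{v_i}(I_n)/n^{d-1}\to c_i$ and $\sum_{v\notin\{v_1,\dots,v_r\}}d_v(I_n)v(\mathfrak m)=o(n^{d-1})$.*

*The same holds for $r=0$, if $I(na)$ is read as $\mathfrak m$, so that $E$, $\mu_{\mathcal I_a}$ and $d_{\mathcal I_a}$ are zero.*

*Proof.* (1) Since $\mathfrak cI(na)\subset I_n\subset I(na)$, the two families have the same value at every $\mathfrak m$-valuation. Apply (F3) and Theorem C(3).

(2) Choose $0\neq x\in\mathfrak p$ outside all height one primes containing $\mathfrak c$. For each minimal prime $\mathfrak q$ of $xR$, the image of $\mathfrak c$ in $R/\mathfrak q$ is nonzero. As in (1), the two families have the same multiplicity on $R/\mathfrak q$. The associativity formula and Proposition 4.3 give
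$$d_{\mathcal I}(x)=d_{\mathcal I_a}(x)=\int v(x)\,d\mu_{\mathcal I}.$$
Hence $\delta_{\mathfrak p}(\mathcal I)=0$.

(3) The total masses $\sum_vd_v(I_n)v(\mathfrak m)/n^{d-1}$ converge to $\sum_i c_iv_i(\mathfrak m)$. It therefore suffices to prove
$$\liminf_n d_{v_i}(I_n)/n^{d-1}\ge c_i \tag{4.4}$$
for each $i$. We take $i=1$, write $v=v_1$, and may assume $c_1>0$.

Let $\operatorname{gr}=\bigoplus_q\{v\ge q\}/\{v>q\}$ be the graded $k$-domain associated with $v$ on $R$. For an ideal $H\neq0$, let $\operatorname{in}(H)$ be its image in degree $v(H)$.

*Step 1: $\operatorname{gr}$ embeds in a section ring.* Choose a normal projective birational model $Y$ with a prime divisor $Z$ such that $v=\operatorname{ord}_Z$. Let $\pi$ be a uniformizer of $v$.

There is an effective Cartier divisor $D\ge\operatorname{div}(\pi)-Z$ that does not contain $Z$. To find it, twist the ideal sheaf of the positive part of $\operatorname{div}(\pi)-Z$ until it is globally generated, and take a section that does not vanish on $Z$.

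If $x\in R$ and $v(x)\ge q$, then $x/\pi^q\in H^0(Y,qD)$. Restriction to $Z$ embeds $\operatorname{gr}$ in $\bigoplus_q H^0(Z,qD|_Z)$. Thus (F6) applies to graded subalgebras of $\operatorname{gr}$.

*Step 2: $\deg\operatorname{in}(H)\le d_v(H)$ for every $\mathfrak m$-primary $H$.* Let $Z'$ be the center of $v$ on the normalized blowup of $H$, and let $\mathcal L$ be the ample sheaf generated by $H$.

An element $x\in H^j$, viewed as a section of $\mathcal L^j$, vanishes on $Z'$ exactly when $v(x)>jv(H)$. So $\operatorname{in}(H)^j$ embeds in $H^0(Z',\mathcal L^j|_{Z'})$. Hence
$$\deg\operatorname{in}(H)\le(\mathcal L^{d-1}\cdot Z')=d_v(H),$$
where all terms are zero if $\dim Z'<d-1$.

*Step 3: one large space of initial forms.* For $q\ge1$ put
$$H_q=\{x\in R: v_1(x)\ge q,\ \ v_i(x)>qa_i/a_1\text{ for }i\ge2\}.$$
Let $G_q$ be the image of $H_q$ in $\operatorname{gr}_q$. Together with $G_0=k$, these spaces form a graded subalgebra. Put $\Lambda=\limsup (d-1)!\dim_k G_q/q^{d-1}$.

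For $0<t<a_1$, let $a^t=(a_1-t,a_2,\dots,a_r)$, and filter $I(na^t)/I(na)$ by $v_1$. The graded pieces are indexed by the integers $q\in[n(a_1-t),na_1)$, so there are at most $nt+1$ of them. The piece of index $q$ embeds in $G_q$, because $na_i>qa_i/a_1$. Taking lengths and letting $n\to\infty$ gives
$$E(a)-E(a^t)\le d\,t\,\Lambda\, a_1^{d-1}.$$
Letting $t\to0$ gives $c_1\le\Lambda a_1^{d-1}$. By (F6), for each $0<\varepsilon<c_1$ there is $q$ with
$$\deg G_q\ge(c_1-\varepsilon)(q/a_1)^{d-1}.$$
Fix this $q$. Then $v_1(H_q)=q$, and $v_i(H_q)>qa_i/a_1$ for $i\ge2$.

*Step 4: passage to all large $n$.* The value semigroup of $v$ generates $\mathbb Z$. So $v$ takes on $\mathfrak c$ every integer value beyond some $s_0$. For large $n$, write
$$\lceil na_1\rceil=jq+s,\qquad s_0\le s<s_0+q,$$
and choose $y\in\mathfrak c$ with $v(y)=s$.

We have $j=na_1/q+O(1)$. The strict inequalities at the end of Step 3 then give $jv_i(H_q)\ge na_i$ for $i\ge2$ and all large $n$. Hence
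$$yH_q^j\subset\mathfrak c\cap I(na)\subset I_n.$$
It follows that $v(I_n)=\lceil na_1\rceil$ and $\operatorname{in}(I_n)\supset\operatorname{in}(y)\,G_q^j$. By Step 2,
$$d_v(I_n)\ge j^{d-1}\deg G_q\ge(c_1-\varepsilon)\,n^{d-1}(1+o(1)).$$
This proves (4.4). ∎

### Prescribing the coefficients

**Proposition 4.5.** *For every $c\in\mathbb R^r_{>0}$ there is $a\in\mathbb R^r_{>0}$ with $\frac1d\nabla E(a)=c$.*

*Proof.* It suffices to show that $\Phi(a)=E(a)-d\sum c_ia_i$ attains its infimum on $\mathbb R^r_{>0}$.

By (F4), choose $C\geq1$ with $v_j\le Cv_i$ on $R$ for all $i,j$. Replacing each $a_i$ by $\max(a_i,\,C^{-1}\max_ja_j)$ does not change $\mathcal I_a$, so it does not increase $\Phi$. We may therefore restrict to the cone
$$\Gamma=\{a\in\mathbb R^r_{>0}:\ \min_i a_i\ge C^{-1}\max_i a_i\}.$$
This cone has a compact base, on which $E$ is continuous and positive. Since $E$ is homogeneous of degree $d\ge2$, the function $\Phi$ tends to $+\infty$ at infinity in $\Gamma$. Near the origin it is negative and tends to $0$. Hence it attains its infimum. ∎

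## 5. Proofs of Theorems A and B

Now let $R$ be any Noetherian local ring of dimension $d\geq 2$.

**Proof of Theorem A.** For each $P$, let $J_{P,n}\subset S_P$ be defined by the conditions $v_i\ge na_i$ for those $v_i$ that lie in $\operatorname{Div}(S_P)$. If there are none, let $J_{P,n}$ be the maximal ideal. We claim that
$$\mathfrak c_P\cap J_{P,n}\subset I_nS_P\subset J_{P,n}. \tag{5.1}$$

The second inclusion is clear. For the first, note that
$$I_n\hat R=\{z\in\hat R:v_i(z)\ge na_i\text{ for all }i\},$$
because both sides are open ideals with the same contraction to $R$. Let $y\in\mathfrak c_P\cap J_{P,n}$. The element of $S$ with component $y$ at $P$ and $0$ elsewhere lies in $\mathfrak c$, so it lifts to some $z\in\hat R$. Then $v_i(z)=v_i(y)\geq na_i$ if $v_i\in\operatorname{Div}(S_P)$, and $v_i(z)=\infty$ otherwise. Thus $z\in I_n\hat R$, which proves (5.1).

Proposition 4.4 now applies to each family $\{I_nS_P\}$. By its part (1) and by (2.1),
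$$E(a)=\sum_Pw_P\,e(\{J_{P,n}\}).$$
Each summand depends only on the coordinates belonging to $P$, and it is convex and $C^1$ by Section 4.

Assertion A(1) follows from Proposition 4.4(3) and (2.1), since $\mathfrak mS_P$ contains a power of the maximal ideal of $S_P$.

Assertion A(2) follows from Theorem C(1), Proposition 4.2 and Proposition 4.4(1)–(2), by summing over $P$ with weights $w_P$.

If $\hat R$ is normal, then $\{I_n\hat R\}$ is a divisorial filtration of $\hat R$. Completion preserves the lengths and multiplicities involved, so A(3) is Proposition 4.3. ∎

**Proof of Theorem B.** By Theorem A, the function $v\mapsto d_v(\mathcal I_a)$ is nonnegative and finitely supported. It is nonzero, because Euler's identity gives $\sum a_ic_i=E(a)>0$.

For surjectivity, prescribe positive numbers $c_i$ at distinct valuations $v_i$. On each $S_P$ that carries some of the $v_i$, apply Proposition 4.5 to the numbers $c_i/w_P$. The resulting coordinates together form a vector $a$ with $\frac1d\nabla E(a)=c$. Now apply Theorem A(1).

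For injectivity, let $\mathcal I$ and $\mathcal J$ be divisorial filtrations with the same coefficients. By Propositions 4.2 and 4.4, their extensions to each $S_P$ have the same measure. Theorem C(3) gives $v(\mathcal I)=v(\mathcal J)$ for all $v\in\operatorname{Div}(R)$. These values determine a divisorial filtration: since $v_i(\mathcal I_a)\ge a_i$,
$$I(na)=\{x\in R:v(x)\ge n\,v(\mathcal I_a)\text{ for all }v\in\operatorname{Div}(R)\}.$$
Hence $\mathcal I=\mathcal J$. ∎

## 6. Examples

**6.1. The conductor term in Theorem A is needed, even for complete domains.** Let $S=k[[x,y]]$ and $R=\{f\in S:f(t,0)=f(0,t)\}$. Then $R$ is a complete local domain with normalization $S$ and conductor $xyS$.

Let $v$ be the monomial valuation with $v(x)=1$ and $v(y)=2$. Then $E(a)=a^2/2$, so $c=1/2$ at $a=1$. If $f\in I(n)$, then $f(t,0)=f(0,t)$ has order at least $n$, with equality for $f=(x+y)^n$. By (2.1), $d_{I(n)}(xy)=2n$. Thus
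$$d_{\mathcal I_1}(xy)=2>\tfrac32=c\,v(xy).$$

**6.2. The correction in Theorem C occurs in regular rings.** In $k[[x,y]]$, let $I_n=(x,y^n)$. Then $d_{I_n}$ is the monomial valuation with weights $(n,1)$. Hence $\mu_{\mathcal I}=0$ and $d_{\mathcal I}=\operatorname{ord}_{(x)}$.

**6.3. The coefficients of a general filtration need not converge.** In $k[[x,y]]$, let $I_n=\mathfrak m^{n+2}$ for even $n$ and $I_n=\overline{(x^{n+2},y^{n+3})}$ for odd $n$. Since $\mathfrak m^{n+3}\subset I_n\subset\mathfrak m^{n+2}$, this is a decreasing graded family. For the $\mathfrak m$-adic valuation $v$, the coefficient $d_v(I_n)$ is $n+2$ for even $n$ and $0$ for odd $n$.

**6.4. The measure can be nonzero and have no atoms.** Let $R=\mathbb Z_p[[T]]$. For $z\in p\mathbb Z_p$, let $v_{z,l}$ be the monomial valuation with $v_{z,l}(p)=1$ and $v_{z,l}(T-z)=l$. It is the degree function of the ideal $(T-z,p^l)$. As $l\to\infty$, it increases to the semivaluation $v_z(f)=\operatorname{ord}_pf(z)$. Put
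$$J_l=\prod_{z\in p\mathbb Z_p/p^l\mathbb Z_p}(T-z,p^l),\qquad\psi_l=p^{1-l}\varphi_{J_l}\ge1.$$

For $v\in V$, the inequality $v(T-z)>l\,v(p)$ forces $v(p)=1$ and holds for at most one class of $z$ modulo $p^{l+1}$. Hence $0\le\psi_{l+1}-\psi_l\le p^{-l}$, and $\psi_l$ converges uniformly to a function $\psi$.

Let $I_n=\{f:v(f)\ge n\psi(v)\text{ for all }v\in V\}$. This ideal contains $J_l^m$ whenever $m\varphi_{J_l}\ge n\psi$, so $\varphi_{I_n}/n\to\psi$ uniformly. In dimension two, $d_I$ is additive under products of ideals $I$. So (3.1) and monotone convergence give
$$d_{\mathcal I}(J)=\lim_l p^{1-l}d_{J_l}(J)=\int_{p\mathbb Z_p}v_z(J)\,dz,$$
where $dz$ is the Haar probability measure. Thus $\mu_{\mathcal I}$ is the image of Haar measure under $z\mapsto v_z$. It has no atoms and is carried by semivaluations with nonzero kernel.
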